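\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\spn}{span}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\iv}[2]{\llbracket #1,#2\rrbracket}

\title{Finite string attractors of bi-infinite words: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of positions in a word is a string attractor when each factor can be read somewhere across it. Béaur, Gheeraert and Hellouin de Menibus proved that a bi-infinite word has a finite string attractor exactly when it is eventually periodic or a shift of a characteristic quasi-Sturmian word, and they expressed the least span of an attractor in terms of factor complexity. In this article, we give a short self-contained proof of their whole theorem. It rests on asking why an endpoint cannot be removed from a minimal interval capturing all long factors, and it treats eventually periodic, Sturmian and quasi-Sturmian words together.
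\end{abstract}

\section{Introduction}

Mark some positions in a word. If every non-empty factor has an occurrence containing a marked position, the marks form a \emph{string attractor}. This notion was proposed by \citet{KP} as a common framework for dictionary compressors, and it has since been studied for its own sake in combinatorics on words.

Small attractors tend to point to Sturmian words. \citet{MRRRS} showed that two positions suffice for a standard Sturmian word, and attractors of prefixes are used in \cite{RRS} and \cite{CGRRSS} to recognise one-sided Sturmian and quasi-Sturmian words. In the two-sided setting, \citet{BLS} found, while studying indistinguishable asymptotic pairs, that two adjacent positions capture all the factors of a characteristic Sturmian word. The complete picture for bi-infinite words is the following theorem of \citet{BGH}, of which we give a new proof.

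\begin{theorem*}[Main result -- Theorem~\ref{T:main}]
The bi-infinite words having a finite string attractor form three disjoint families:
\begin{itemize}
    \item the purely periodic words;
    \item the other eventually periodic words;
    \item the shifts of characteristic quasi-Sturmian words or, equivalently, the shifts of images of characteristic Sturmian words under acyclic substitutions.
\end{itemize}
A word of the second or third family has complexity $n+k$ for some $k$ and all large $n$, and some interval of $k+1$ positions is a string attractor of it.
\end{theorem*}

The proof in \cite{BGH}, which is the only earlier one we know of, handles one class of words at a time. It starts from the classification of words of complexity at most $n+k$ given in \cite{CH} and \cite{Coven}. For eventually periodic words, it uses a formula of \citet{Heinis} for the constant $k$. For Sturmian words, it first describes the attractors made of two adjacent positions; it then reduces to this case by an infinite descent along the $S$-adic representation, with a case analysis of what each desubstitution does to the ends of an attractor. Quasi-Sturmian words are reached through Rauzy graphs and sharp transfer lemmas for return morphisms.

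We replace these steps by one extremal argument (Proposition~\ref{P:tight}). Take a minimal interval capturing all long factors. Its first position would be superfluous if the letters to its left determined the letter that it carries. Hence the factors ending just before the interval are right-special and, likewise, those starting just after it are left-special. This is already the property defining characteristic words. An endpoint would also be superfluous if arbitrarily long factors were captured twice, and this gives the size of the interval. The converse follows from the pigeonhole principle (Proposition~\ref{P:converse}). Substitutions play no role in either direction. They are needed only to match the two descriptions of the third family (Proposition~\ref{P:images}), where a single desubstitution is enough.

The new ingredients are the proofs of Propositions~\ref{P:tight} and~\ref{P:converse}. The auxiliary lemmas are known and elementary; we credit them as they appear, and we prove all of them.

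\medskip

Section~\ref{S:preliminaries} fixes the definitions and Section~\ref{S:toolbox} collects the auxiliary lemmas on attractors. The theorem is proved in Section~\ref{S:finite}, and Section~\ref{S:further} mentions two questions.

\section{Preliminaries}\label{S:preliminaries}

\subsection{Words and substitutions}

We follow the terminology of \cite{BGH}. Throughout, $x\in\cA^\Z$ is a bi-infinite word over a finite alphabet, and its \emph{shifts} are the words $(x_{i+m})_{i\in\Z}$ for $m\in\Z$. An \emph{interval} is a finite non-empty set $\iv{i}{j}=\{i,\dots,j\}$. It is an \emph{occurrence} of the \emph{factor} $x_{\iv{i}{j}}=x_i\cdots x_j$. The \emph{complexity} $p_x(n)$ is the number of factors of length $n$. A \emph{right extension} of a factor $v$ is a letter $c$ such that $vc$ is a factor, and $v$ is \emph{right-special} if it has at least two of them. \emph{Left extensions} and \emph{left-special} factors are defined symmetrically, and a factor that is special on both sides is \emph{bispecial}. Note that prefixes of left-special factors are left-special.

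A finite or infinite word is \emph{$p$-periodic}, for $p\geq1$, if any two of its letters at distance $p$ are equal. The words $\cdots x_{i-1}x_i$ and $x_ix_{i+1}\cdots$ are the \emph{left} and \emph{right tails} of $x$. We call $x$ \emph{purely periodic} if it is $p$-periodic for some $p$, \emph{eventually periodic} if it has both a periodic left tail and a periodic right tail, and \emph{aperiodic} if it has no periodic tail.

\begin{remark}\label{R:extension}
Two distinct occurrences of a factor can be \emph{extended} together, to the right or to the left, for as long as they spell the same word. If they lie at distance $p$ and the process never stops on one side, then $x$ has a $p$-periodic tail on that side; if it stops on neither side, then $x$ is $p$-periodic. So it stops on both sides when $x$ is aperiodic, and on at least one side when $x$ is not purely periodic.
\end{remark}

The next facts go back to \citet{MH}.

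\begin{lemma}\label{L:MH}
Assume that $x$ is not purely periodic.
\begin{enumerate}
    \item\label{i:growth} We have $p_x(n)\geq n+1$ for all $n$.
    \item\label{i:unique} If $p_x(n)-n$ is bounded then, for every large $n$, there is exactly one right-special factor $r_n(x)$ and exactly one left-special factor $\ell_n(x)$ of length $n$. They have exactly two right extensions and exactly two left extensions, respectively.
    \item\label{i:tails} If $x$ is aperiodic, then every left (resp., right) tail contains a left-special (resp., right-special) factor of $x$ of each length.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\geq1$ and $v_i=x_{\iv{i}{i+n-1}}$. We have $p_x(n+1)-p_x(n)=\sum_v(e(v)-1)$, where $v$ ranges over the length-$n$ factors and $e(v)\geq1$ counts right extensions; the same holds with left extensions. If this difference were $0$, then $v_i\mapsto v_{i+1}$ would be a permutation of a finite set and $x$ would be purely periodic. So $p_x(n)-n$ is non-decreasing, and the first item follows from $p_x(1)\geq2$. If $p_x(n)-n$ is also bounded, the difference is eventually $1$, which is the second item. Finally, if no $v_i$ with $i\leq i_0$ is left-special, then $v_{i-1}$ is a function of $v_i$ for $i\leq i_0$. The sequence $v_{i_0},v_{i_0-1},\dots$ thus enters a cycle, and $x$ has a periodic left tail. Right tails are symmetric.
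\end{proof}

\begin{definition}[Quasi-Sturmian, Sturmian and characteristic words]\label{D:characteristic}
An aperiodic word $x$ is \emph{quasi-Sturmian} if $p_x(n)-n$ is eventually constant. It is moreover \emph{characteristic} if, for some finite word $u$,
\[
    x_{\iv{-n}{n+|u|-1}}=r_n(x)\,u\,\ell_n(x)\quad\text{for all large }n.
\]
An aperiodic word $x\in\{0,1\}^\Z$ is \emph{Sturmian} if $p_x(n)=n+1$ for all $n$, and \emph{characteristic Sturmian} if in addition the above holds with $u\in\{01,10\}$.
\end{definition}

A \emph{substitution} $\varphi$ replaces each letter by a non-empty finite word. It acts on finite and infinite words by concatenation; for a bi-infinite word $y$, the block $\varphi(y_0)$ starts at position $0$. A substitution defined on $\{0,1\}$ is \emph{acyclic} if $\varphi(0)$ and $\varphi(1)$ are not powers of a common word.

\subsection{String attractors}

\begin{definition}[String attractor, span]
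An occurrence \emph{crosses} a set $\Gamma\subseteq\Z$ if it intersects it, and the corresponding factor is then \emph{captured} by $\Gamma$. We call $\Gamma$ \emph{$n$-complete} if it captures all length-$n$ factors of $x$, and a \emph{string attractor} of $x$ if it is $n$-complete for all $n\geq1$. The \emph{span} $\spn(x)$ is the infimum of $\sup\Gamma-\inf\Gamma$ over the string attractors $\Gamma$ of $x$.
\end{definition}

A length-$n$ occurrence crosses $\iv{a}{b}$ if and only if it starts in $\iv{a-n+1}{b}$, so there are $n+b-a$ such occurrences. As noticed in \cite{RRS}, it follows that
\begin{equation}\label{E:count}
    p_x(n)\leq n+\spn(x)\quad\text{for all }n\geq1.
\end{equation}
Whenever an interval $\iv{a}{b}$ is under discussion, we denote the length-$n$ factors adjacent to it by
\[
    \alpha_n=x_{\iv{a-n}{a-1}}\quad\text{and}\quad\beta_n=x_{\iv{b+1}{b+n}}.
\]

\section{String attractors toolbox}\label{S:toolbox}

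\subsection{Short factors}

Next to special factors, completeness passes from long factors to short ones. This is a form of a lemma of \citet[Section~3.2]{BGH}, and the argument is theirs.

\begin{lemma}\label{L:short}
Let $\Gamma=\iv{a}{b}$ be $n$-complete for infinitely many $n$. If every $\beta_n$ is left-special, or if every $\alpha_n$ is right-special, then $\Gamma$ is a string attractor of $x$.
\end{lemma}

\begin{proof}
By symmetry, assume that every $\beta_n$ is left-special. It suffices to show that $\Gamma$ is $n$-complete whenever it is $(n+1)$-complete. Any length-$n$ factor $v$ has a left extension $c$ with $cv\neq x_b\beta_n$: this is clear if $v\neq\beta_n$, and $\beta_n$ has at least two left extensions. An occurrence of $cv$ crossing $\Gamma$ cannot start at $b$, so it starts in $\iv{a-n}{b-1}$. Hence $v$ has an occurrence starting in $\iv{a-n+1}{b}$.
\end{proof}

\subsection{Periodicity}

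We must exclude words that are periodic on one side only. In \cite{BGH}, this comes from the results of \cite{CH} and \cite{Coven}; with an attractor at hand, it can be checked directly.

\begin{lemma}\label{L:periodic}
Assume that $x$ has a periodic tail. Then $x$ has a finite string attractor if and only if it is eventually periodic.
\end{lemma}

\begin{proof}
By symmetry, assume that $x$ has a $p$-periodic right tail. If it also has a $q$-periodic left tail, take an interval containing the first $p$ positions of the former and the last $q$ positions of the latter. An occurrence that misses this interval lies in one of the two tails, and translating it by a suitable multiple of the period makes it cross the interval.

Conversely, let $\iv{a}{b}$ be a string attractor. Each $\alpha_n$ has an occurrence ending at some position $e_n\geq a$. If $(e_n)$ takes some value $e$ infinitely often, then the left tails ending at $a-1$ and at $e$ are equal, hence periodic. Otherwise $e_n\to+\infty$. Each $\alpha_m$, being a suffix of $\alpha_n$ for all $n\geq m$, then occurs in the $p$-periodic right tail, so the left tail ending at $a-1$ is $p$-periodic.
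\end{proof}

\subsection{Substitutions}

The following lemma is used only in Proposition~\ref{P:images}. It combines an observation from \cite{RRS} with the classical fact that acyclic substitutions are injective on one-sided infinite words, see \cite{CK}.

\begin{lemma}\label{L:substitution}
Let $\varphi$ be an acyclic substitution. If $y\in\{0,1\}^\Z$ is aperiodic and has a finite string attractor, then the same is true of $\varphi(y)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a finite string attractor of $y$. Given an occurrence of a factor $v$ in $\varphi(y)$, let $\varphi(y_i),\dots,\varphi(y_j)$ be the blocks that it meets. An occurrence of $y_{\iv{i}{j}}$ crossing $\Gamma$ yields an occurrence of $v$ meeting a block $\varphi(y_g)$ with $g\in\Gamma$. The positions of these finitely many blocks thus form a string attractor of $\varphi(y)$.

Next, $\varphi$ is injective on $\{0,1\}^\N$, by induction on $|\varphi(01)|$. This is clear if neither of $\varphi(0)$ and $\varphi(1)$ is a prefix of the other. Otherwise, say $\varphi(1)=\varphi(0)z$, where $z$ is non-empty by acyclicity. Then $\varphi=\psi\circ\tau$, where $\psi\colon0\mapsto\varphi(0),1\mapsto z$ is acyclic and shorter, and $\tau\colon0\mapsto0,1\mapsto01$ is undone by deleting the $0$ before each $1$.

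The right tails of $y$ are pairwise distinct, so their images are too. Thus $\varphi(y)$ has infinitely many distinct right tails starting at non-negative positions, and it is not eventually periodic. By Lemma~\ref{L:periodic}, it is aperiodic.
\end{proof}

\section{Finite string attractors}\label{S:finite}

\subsection{Tight intervals}

Rather than minimising among string attractors, we minimise among the intervals that capture all \emph{long} factors.

\begin{definition}[Tight interval]
An interval is \emph{tight} for $x$ if it is $n$-complete for all large $n$, and is minimal for inclusion among the intervals with this property.
\end{definition}

A word with a finite string attractor clearly has a tight interval. The next proposition is the core of the proof. Its first item is obtained in \cite{BGH} for attractors that are already known to capture each long factor exactly once; the point here is that minimality suffices.

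\begin{proposition}\label{P:tight}
Assume that $x$ is not purely periodic, and let $\Gamma=\iv{a}{b}$ be tight for $x$.
\begin{enumerate}
    \item Every $\alpha_n$ is right-special and every $\beta_n$ is left-special.
    \item The interval $\Gamma$ is a string attractor of $x$.
    \item Every long enough factor has exactly one occurrence crossing $\Gamma$.
\end{enumerate}
Consequently, $p_x(n)=n+b-a$ for all large $n$, and $\spn(x)=b-a$.
\end{proposition}

\begin{proof}
For large $n$, we have $n+1\leq p_x(n)\leq n+b-a$. Hence $a<b$, and Lemma~\ref{L:MH}(\ref{i:unique}) applies. Let $\Gamma'=\iv{a+1}{b}$. The following holds for all large $n$:
\begin{itemize}
    \item[$(*)$] \emph{if some occurrence of $\alpha_n$ crossing $\Gamma$ is followed by the letter $x_a$, then $\Gamma'$ is $(n+1)$-complete.}
\end{itemize}
Indeed, $\Gamma$ is $(n+1)$-complete, and the only length-$(n+1)$ occurrence that crosses $\Gamma$ but not $\Gamma'$ is $\iv{a-n}{a}$, which spells $\alpha_nx_a$. The hypothesis gives an occurrence of this word starting in $\iv{a-n+1}{b}$, that is, crossing $\Gamma'$.

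Suppose that some $\alpha_m$ is not right-special. Then, for $n\geq m$, every occurrence of $\alpha_n$ is followed by $x_a$, and for large $n$ one of them crosses $\Gamma$. By $(*)$, $\Gamma'$ is $(n+1)$-complete for all large $n$, which contradicts tightness. Together with the symmetric argument at $b$, this proves the first item. The second follows by Lemma~\ref{L:short}.

Suppose now that arbitrarily long factors have two occurrences crossing $\Gamma$. By Remark~\ref{R:extension}, the extension of each such pair stops on at least one side; by symmetry, we may assume that it stops on the right for arbitrarily long factors. Extended occurrences still cross $\Gamma$. So, for infinitely many $n$, some length-$n$ factor has two occurrences that cross $\Gamma$ and are followed by different letters. For large $n$, this factor is $r_n(x)=\alpha_n$ and these letters are its only two right extensions, so one of them is $x_a$. By $(*)$, $\Gamma'$ is $(n+1)$-complete for infinitely many $n$. Since $\Gamma'$ is still followed by the left-special factors $\beta_n$, it is a string attractor by Lemma~\ref{L:short}. This contradicts tightness and proves the third item.

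Counting the occurrences that cross $\Gamma$ now gives $p_x(n)=n+b-a$ for large $n$. Thus $\spn(x)\geq b-a$ by~\eqref{E:count}, and $\Gamma$ attains this bound.
\end{proof}

\begin{example}
Let $x_0=1$ and $x_i=0$ for $i\neq0$, so that $p_x(n)=n+1$. Both $\iv{-1}{0}$ and $\iv{0}{1}$ are tight. For either of them, $\alpha_n=\beta_n=0^n$ is bispecial, and each non-empty factor is captured exactly once.
\end{example}

\subsection{Characteristic words}

For the converse, any finite attractor will do, since Proposition~\ref{P:tight} then provides an optimal one. We therefore allow one position more than necessary, which forces some factor to be captured twice.

\begin{proposition}\label{P:converse}
Every characteristic quasi-Sturmian word has a finite string attractor.
\end{proposition}

\begin{proof}
Let $x$ be such a word, with $p_x(n)=n+k$ for large $n$ and with $u$ as in Definition~\ref{D:characteristic}. Set $b=|u|-1$ and $\Gamma=\iv{b-k-1}{b}$. Every $\beta_n$ is left-special so, by Lemma~\ref{L:short}, it suffices to show that $\Gamma$ is $n$-complete for arbitrarily large $n$.

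Let $m$ be large. There are $m+k+1$ length-$m$ occurrences crossing $\Gamma$ and only $m+k$ factors of this length, so two of these occurrences spell the same word. Extend them on both sides as in Remark~\ref{R:extension}. We get a bispecial factor $w$ of length $n\geq m$ with two occurrences that cross $\Gamma$ and are followed by different letters. By Lemma~\ref{L:MH}(\ref{i:unique}), we have $w=r_n(x)=\ell_n(x)=\beta_n$, and these letters are the only right extensions of $w$.

Write $v_i=x_{\iv{i}{i+n-1}}$. We claim that if $v_i$ is captured by $\Gamma$, then so is $v_{i+1}$. First, $v_i$ has an occurrence that crosses $\Gamma$ and is followed by the letter $x_{i+n}$. Indeed, if $v_i=w$, we take one of the two occurrences above, and if $v_i\neq w$, then $x_{i+n}$ is its only right extension. Let $j$ be the starting position of this occurrence, so that $v_{i+1}=v_{j+1}$. If $j<b$, the occurrence of $v_{j+1}$ starting at $j+1$ crosses $\Gamma$. If $j=b$, then $v_{j+1}=\beta_n=w$, which is captured as well. This proves the claim.

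By Lemma~\ref{L:MH}(\ref{i:tails}), the captured factor $w=\ell_n(x)$ occurs in every left tail. The claim then shows that every $v_i$ is captured, so $\Gamma$ is $n$-complete.
\end{proof}

\subsection{Images of characteristic Sturmian words}

It remains to obtain the description by substitutions. We cut the word at the occurrences of a long bispecial factor, that is, we take a derived word in the sense of \citet{Durand}. This is the usual way to pass from quasi-Sturmian to Sturmian words, see \cite{Cassaigne} and \cite{BGH}; derived words play a similar role in \cite{BLS}. Here, the attractor shows at once that the derived word is binary, Sturmian and characteristic.

\begin{proposition}\label{P:images}
A word $x$ is aperiodic and has a finite string attractor if and only if it is a shift of $\varphi(y)$ for some characteristic Sturmian word $y$ and some acyclic substitution $\varphi$.
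\end{proposition}

\begin{proof}
$(\Leftarrow)$ Apply Proposition~\ref{P:converse} to $y$, and then Lemma~\ref{L:substitution}.

$(\Rightarrow)$ Let $\Gamma=\iv{a}{b}$ be tight for $x$. By Remark~\ref{R:extension}, $x$ has arbitrarily long bispecial factors. Take one of them, $w$, of large length $n$. By Proposition~\ref{P:tight} and Lemma~\ref{L:MH}, we have $w=\alpha_n=\beta_n$, exactly one occurrence of $w$ starts in $\iv{a-n+1}{b}$, and $w$ occurs in every tail. We can thus list the starting positions of $w$ as an increasing sequence $(t_i)_{i\in\Z}$ with
\[
    t_0=a-n\quad\text{and}\quad t_2=b+1.
\]
These positions cut $x$ into the blocks $B_i=x_{\iv{t_i}{t_{i+1}-1}}$.

Let $i\in\Z$ and $d\geq1$, and take an occurrence of the factor $B_i\cdots B_{i+d-1}w$ that crosses $\Gamma$. The occurrences of $w$ inside this factor mark exactly its $d+1$ cuts. Hence the chosen occurrence starts at some $t_j$, and
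\[
    (B_j,\dots,B_{j+d-1})=(B_i,\dots,B_{i+d-1}).
\]
Since it crosses $\Gamma$, we have $t_j\leq b<t_2$ and $t_{j+d}\geq a-n+1>t_0$. In other words, $\iv{j}{j+d-1}$ intersects $\iv{0}{1}$.

For $d=1$, this says that every block equals $B_0$ or $B_1$. As $x$ is aperiodic, these two words are not powers of a common word, so $\varphi\colon0\mapsto B_0,1\mapsto B_1$ is acyclic. Define $y\in\{0,1\}^\Z$ by $\varphi(y_i)=B_i$. Then $y_0y_1=01$ and $x$ is a shift of $\varphi(y)$, so $y$ is aperiodic. For general $d$, the previous paragraph says that $\iv{0}{1}$ is a string attractor of $y$. By~\eqref{E:count} and Lemma~\ref{L:MH}(\ref{i:growth}), $y$ is Sturmian. A single position captures at most $m$ factors of length $m$, so $\iv{0}{1}$ is tight for $y$. The first item of Proposition~\ref{P:tight} now shows that $y$ is characteristic Sturmian.
\end{proof}

\subsection{Final characterisation}

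\begin{theorem}[\citealp{BGH}]\label{T:main}
A bi-infinite word $x$ has a finite string attractor exactly when one of the following mutually exclusive conditions holds:
\begin{enumerate}
    \item $x$ is purely periodic;
    \item $x$ is eventually periodic without being purely periodic;
    \item $x$ is a shift of a characteristic quasi-Sturmian word or, equivalently, a shift of the image of a characteristic Sturmian word under an acyclic substitution.
\end{enumerate}
In the first case, $p_x(n)=p>\spn(x)$ for all large $n$, where $p$ is the least period of $x$. In the other two, $p_x(n)=n+\spn(x)$ for all large $n$, and some interval of $\spn(x)+1$ positions is a string attractor of $x$.
\end{theorem}

\begin{proof}
Words with a periodic tail are settled by Lemma~\ref{L:periodic}, so let $x$ be aperiodic. If $x$ has a finite string attractor, it has a tight interval, which we may take to be $\iv{0}{b}$ after a shift. By Proposition~\ref{P:tight}, $x$ is quasi-Sturmian, and it is characteristic with $u=x_{\iv{0}{b}}$. The converse is Proposition~\ref{P:converse}. Proposition~\ref{P:images} then gives the equivalence stated in the third condition.

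If $x$ is purely periodic with least period $p$, every factor has an occurrence starting in $\iv{0}{p-1}$, so $\spn(x)<p$. For $n\geq p$, the $p$ factors of length $n$ starting there are distinct by minimality of $p$, so $p_x(n)=p$. In the other two cases, the last assertion is Proposition~\ref{P:tight} applied to any tight interval.
\end{proof}

\section{Further work}\label{S:further}

\citet{BGH} deduce from their theorem that a word with a finite string attractor also has a finite set capturing all its patterns with gaps, and they point out that they have no direct proof of this. Can one be obtained from tight intervals? They also raise the case of higher dimensions. Minimal sets capturing all large square patterns still make sense there, but deleting a corner can affect many occurrences of a given size, whereas $(*)$ relies on there being only one. We do not know what should replace it.

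\end{document}
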